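\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{obs}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\begin{document}
\title{Sharp solvability criteria for the Dirichlet problem for elliptic Weingarten graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theorems of Finn and Serrin identify the planar domains over which constant mean curvature graphs exist for arbitrary boundary values. We solve the same problem for every elliptic Weingarten equation in $\R^3$ and every bounded domain, without concavity, uniform ellipticity or boundary regularity. Classical solutions exist for all continuous data if, and only if, the curvature diagram of the equation has no horizontal or vertical asymptote, and the domain is convex and at least as curved as the cylinder that solves the equation. The second condition alone characterizes solvability in the viscosity sense. We also prove an interior gradient estimate for every equation that admits a cylinder or a plane.
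\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a bounded connected open subset of $\R^2$. Graphs over $\Omega$ are oriented by the upward normal. We write $\kappa_1\geq\kappa_2$ for their principal curvatures, $H=\frac12(\kappa_1+\kappa_2)$ and $q=\frac12(\kappa_1-\kappa_2)$. We study the Dirichlet problem
\begin{equation}\label{DP}
H=h(q)\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega,
\end{equation}
where $h:[0,\infty)\to\R$ has, on each interval $[0,T]$, a Lipschitz constant $\theta(T)<1$. This is the general \emph{elliptic Weingarten equation}. Its usual smooth form is $h(q)=g(q^2)$ with $4tg'(t)^2<1$ (see \cite[\S2.1]{FGM}). It is \emph{uniformly elliptic} if $\theta$ can be taken independent of $T$, and \emph{of minimal type} if $h(0)=0$. A \emph{classical solution} is one in $C^2(\Omega)\cap C^0(\overline\Omega)$.

For a symmetric matrix $A$, let $q(A)$ be half the gap between its eigenvalues and let $\Phi(A)=\frac12\tr A-h(q(A))$. We abbreviate $\Phi(\mathrm{diag}(s,t))$ to $\Phi(s,t)$. The equation reads $\Q u:=F(Du,D^2u)=0$, where
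$$F(p,M)=\Phi\big(W^{-1}\gamma M\gamma\big),\qquad W=\sqrt{1+|p|^2},\quad \gamma=(I+p\otimes p)^{-1/2}.$$
The function $q$ is a seminorm, and $\frac12|\tr A|+q(A)=\|A\|$. Also $q(P)\le\frac12\tr P$ for $P\geq0$. Hence
\begin{equation}\label{ell}
|\Phi(A)-\Phi(B)|\le\|A-B\|,\qquad \Phi(A+P)-\Phi(A)\geq\lambda(T)\tr P,
\end{equation}
where $\lambda(T)=\frac12(1-\theta(T))$, $P\geq0$ and $\|A\|,\|A+P\|\le T$. Replacing $u$ by $-u$ replaces $h$ by $-h$.

Two features of the \emph{curvature diagram} $\{(h(q)+q,\,h(q)-q):q\geq0\}$ will matter. First, there is at most one $c\in\R$ with $\Phi(c,0)=0$. It is the curvature of the circular cylinder (a plane, if $c=0$) that solves the equation. We set $R=1/|c|\in(0,\infty]$, and $R=0$ if there is no such $c$. Second, the diagram has no horizontal or vertical asymptote precisely when
\begin{equation}\label{A}
q-|h(q)|\longrightarrow\infty\quad\text{as }q\to\infty.\tag{A}
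\end{equation}
Condition \eqref{A} implies $R>0$. It holds for all uniformly elliptic equations and for many others, such as $h(q)=H_0+q-\log(1+q)$.

For constant $h$ the solvability of \eqref{DP} is classical. Minimal graphs exist for all continuous data on convex domains, and Finn \cite{Finn} showed that convexity is necessary. Serrin \cite{Serrin} proved that for constant mean curvature $H$ the exact condition is that $\partial\Omega$ have curvature at least $2|H|$.

The Dirichlet theory of fully nonlinear curvature equations (see \cite{CNS,Tr}) rests on concavity of the operator, which a general Weingarten equation lacks. Much of the geometry of constant mean curvature surfaces has been extended to these equations \cite{RS,ST,FGM,FM}, but existence results for \eqref{DP} are few.

Barbieri, G\'alvez, Lian and Zhang \cite[Th. 1.1]{BGLZ} treated uniformly elliptic equations of minimal type on strictly convex $C^{2,\alpha}$ domains. For $C^{2,\alpha}$ data they found solutions of class $C^{2,\beta}$ up to the boundary. Benedetti \cite{Ben} then reached continuous data under the same assumptions. Without uniform ellipticity singularities can occur. Fern\'andez and Mira \cite{FM} described rotational ones, and Qiu and Tao \cite{QT} constructed a viscosity solution with a corner for $\arctan\kappa_1+\arctan\kappa_2=\Theta$.

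We know of no necessary and sufficient condition in the literature for the solvability of \eqref{DP} with general $h$. Our main theorem gives one. In particular, the theorems of Finn and Serrin hold for every equation satisfying \eqref{A}:

\begin{teo}[Finn type criterion]\label{finn}
Let the equation be of minimal type and satisfy \eqref{A}. Then \eqref{DP} has a classical solution for every continuous $\varphi$ if, and only if, $\Omega$ is convex.
\end{teo}

\begin{teo}[Serrin type criterion]\label{serrin}
Assume \eqref{A} and let $\partial\Omega$ be of class $C^2$. Then \eqref{DP} has a classical solution for every continuous $\varphi$ if, and only if, the curvature of $\partial\Omega$ is everywhere at least $|c|$.
\end{teo}

For arbitrary domains the curvature condition takes the following form.

\begin{defi}
For $0<R<\infty$, $\Omega$ is \emph{$R$-convex} if it is convex and each of its boundary points lies on a circle of radius $R$ enclosing $\Omega$. The word $\infty$-convex means convex. No domain is $0$-convex.
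\end{defi}

By Blaschke's rolling theorem, a $C^2$ domain is $R$-convex exactly when its boundary curvature is at least $1/R$.

\begin{teo}[main theorem]\label{main}
For any elliptic Weingarten equation and any bounded domain $\Omega$, the following are equivalent.
\begin{enumerate}
\item[(a)] Problem \eqref{DP} has a classical solution for every $\varphi\in C^0(\partial\Omega)$.
\item[(b)] Problem \eqref{DP} has a classical solution for every $\varphi\in C^\infty(\R^2)$.
\item[(c)] Condition \eqref{A} holds and $\Omega$ is $R$-convex.
\end{enumerate}
The solution is then unique, even among viscosity solutions. It is smooth in $\Omega$ if $h(q)=g(q^2)$ with $g$ smooth.
\end{teo}

Theorems \ref{finn} and \ref{serrin} are special cases. Applying Theorem \ref{main} on small discs also gives the following.

\begin{cor}
Under \eqref{A}, every continuous viscosity solution of $\Q u=0$ is of class $C^2$.
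\end{cor}

\section{Further solvability criteria and a gradient estimate}

Condition \eqref{A} concerns regularity only. The condition on the domain remains sharp without it.

\begin{teo}[criterion for viscosity solutions]\label{visc}
For any elliptic Weingarten equation, \eqref{DP} has a viscosity solution in $C^0(\overline\Omega)$ for every continuous $\varphi$ if, and only if, $\Omega$ is $R$-convex. In that case there is a solution which is locally Lipschitz in $\Omega$.
\end{teo}

The best known equations violating \eqref{A} are the linear Weingarten equations
\begin{equation}\label{lin}
\kappa_1+\kappa_2+b\,\kappa_1\kappa_2=2H_0,\qquad b\neq0,\quad 1+2bH_0>0,
\end{equation}
on the branch $1+b\kappa_i>0$. They include the equation of \cite{QT} for $0<|\Theta|<\pi/2$. Here $c=2H_0$, and Theorems \ref{main} and \ref{visc} give:

\begin{cor}
The Dirichlet problem for \eqref{lin} has a viscosity solution for all continuous data exactly on the $\frac1{2|H_0|}$-convex domains. On every bounded domain there are smooth data for which it has no classical solution.
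\end{cor}

To handle continuous data we need an interior gradient bound. Such bounds are due to Simon \cite{Simon} for uniformly elliptic equations of minimal type (see also \cite{Ben}), and to Korevaar \cite{Kor} under structure conditions on the curvature function. In the plane it is enough that a cylinder or a plane solve the equation.

\begin{teo}[interior gradient estimate]\label{grad}
Assume $R>0$. Let $u\in C^2(B_r)\cap C^0(\overline B_r)$ solve $\Q u=0$, with oscillation at most $\omega$. Then
$$|Du(0)|\le2\nu e^{\nu\omega},\qquad \nu=C_0\Big(1+\frac{2\omega}r+\frac{2\omega}{r^2}\Big),$$
where $C_0$ depends only on $c$ and on a positive lower bound for $\lambda(2|c|+1)$.
\end{teo}

\section{A priori estimates}

We start with a standard comparison principle.

\begin{prop}\label{comp}
Let $U$ be a bounded open set. Let $u,v\in C^0(\overline U)$ be a viscosity subsolution and a viscosity supersolution of $\Q=0$, one of them in $C^2(U)$. Then $u-v$ attains its maximum on $\partial U$. The same holds for any operator depending only on $(p,M)$ which is locally Lipschitz and locally uniformly elliptic.
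\end{prop}

\begin{proof}
Say $v\in C^2(U)$. If the claim fails on $U$, it fails on some $U'\Subset U$. Put $v_\varepsilon=v-\varepsilon e^{\mu x}$, where $x$ is the first coordinate. For $\mu$ large and then $\varepsilon$ small,
$$\Q v_\varepsilon\le\Q v-\varepsilon e^{\mu x}(\lambda'\mu^2-C\mu)<0\quad\text{in }U',$$
with $\lambda',C>0$ independent of $\mu$ and $\varepsilon$. For small $\varepsilon$ the function $u-v_\varepsilon$ still has an interior maximum in $U'$. This is impossible for a subsolution.
\end{proof}

Both gradient estimates, interior and boundary, come from the next lemma. It uses ellipticity only near the cylinder. Put $C_0=8(6|c|+3)/\lambda$, where $0<\lambda\le\lambda(2|c|+1)$.

\begin{lema}\label{jet}
Assume $R>0$. Let $E\geq1$, $\nu=C_0E$ and $G\geq\nu$. Let $n,\tau$ be orthonormal, $|\zeta|\geq1$ and $|p-Gn|\le E$. Then
$$F\big(p,\ cG\,\tau\otimes\tau+\nu G^2\zeta\otimes\zeta-EI\big)>0>F\big(p,\ cG\,\tau\otimes\tau-\nu G^2\zeta\otimes\zeta+EI\big).$$
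\end{lema}

\begin{proof}
Since $G\geq4E$ and $|W-G|\le2E$, we have $G/2\le W\le2G$. Also
$$1\geq|\gamma\tau|^2=1-(p\cdot\tau)^2/W^2\geq1-E/G.$$
The map $M\mapsto W^{-1}\gamma M\gamma$ acts on the three terms as follows.
\begin{itemize}
\item It sends $cG\,\tau\otimes\tau$ to a matrix $A_0$ with eigenvalues $0$ and $cG|\gamma\tau|^2/W$. The latter differs from $c$ by at most $6|c|E/G$. Thus $|\Phi(A_0)|\le6|c|E/G$ and $\|A_0\|\le2|c|$.
\item It sends $EI$ to a matrix of norm at most $2E/G$.
\item It sends $\nu G^2\zeta\otimes\zeta$ to some $P\geq0$ with $\tr P\geq\nu G^2/W^3\geq\nu/(8G)$.
\end{itemize}
As $\Phi$ is monotone, we may shrink $P$ until $\tr P=\nu/(8G)\le1$. By \eqref{ell},
$$\pm\Phi(A_0\pm P)\geq\frac{\lambda\nu}{8G}-\frac{6|c|E}G=\frac{3E}G.$$
The term $EI$ changes this by at most $2E/G$.
\end{proof}

Given $\nu$ and $\omega$, set $t_0=1/(2\nu^2)$ and $\psi(t)=\nu^{-1}\log(1+e^{\nu\omega}t/t_0)$. On $[0,t_0]$,
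\begin{equation}\label{psi}
\psi(0)=0,\qquad\psi(t_0)\geq\omega,\qquad\nu\le\psi'\le2\nu e^{\nu\omega},\qquad\psi''=-\nu\psi'^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{grad}]
We double the variables, following Ishii and Lions \cite{IL}. Let $K=\omega/r^2$ and $E=1+2Kr+2K$. On the set where $|X|,|X'|\le r$ and $|X-X'|\le t_0$, consider
$$\Psi=u(X)-u(X')-\psi(|X-X'|)-K(|X|^2+|X'|^2).$$
It suffices to show that $\Psi\le0$; the estimate follows on taking $X'=0$.

Suppose that $\Psi$ has a positive maximum. It is attained at an interior pair with $X\neq X'$. Let $n=(X-X')/|X-X'|$, let $\tau\perp n$ be a unit vector, and let $G=\psi'(|X-X'|)$. Both $Du(X)$ and $Du(X')$ lie within $E$ of $Gn$.

Put $B=D^2u(X)-2KI$ and $B'=D^2u(X')+2KI$. Moving $X$ along $v=\xi\tau+sn$ and $X'$ along $v'=\xi\tau+s'n$ gives
$$B(v,v)-B'(v',v')\le-\nu G^2(s-s')^2\qquad\text{for all }\xi,s,s'.$$
In particular $B(n,n)\le-\nu G^2$ and $B'(n,n)\geq\nu G^2$. Completing squares,
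$$B=b\,\tau\otimes\tau+B(n,n)\,\zeta\otimes\zeta,\qquad B'=b'\,\tau\otimes\tau+B'(n,n)\,\zeta'\otimes\zeta',$$
with $\zeta\cdot n=\zeta'\cdot n=1$. Here $b$ is the maximum of $B(v,v)$ and $b'$ is the minimum of $B'(v',v')$, both taken with $\xi=1$. Hence $b\le b'$, so $b\le cG$ or $b'\geq cG$. Lemma \ref{jet} gives $\Q u(X)<0$ in the first case and $\Q u(X')>0$ in the second. Both are false.
\end{proof}

Next we bound the curvature. We count the critical points of the difference between $u$ and an osculating solution, an idea of Finn and Osserman \cite{FO}. The osculating solution will be a rotational neck (compare \cite{ST,FM}).

In the next statement $h(q)=g(q^2)$ is smooth and uniformly elliptic. Then $\Phi(s,t)=0$ is equivalent to $t=f(s)$, where $f$ is a smooth decreasing involution of $\R$ with $f'$ bounded away from $0$. The estimate does not involve the ellipticity constant.

\begin{prop}\label{curv}
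Let $u\in C^\infty(B_r)$ solve such an equation, with $|Du|\le L$. Put $N=6/r$ and $\sigma=(1+(L+1)^2)^{-1/2}$. Let $\Lambda\geq N$ satisfy $f(\Lambda)\le-N$ and $f(-\Lambda)\geq N$. Then, at the origin,
$$\min\{\kappa_1,-\kappa_2\}\le\sigma^{-1}\Lambda e^{2/\sigma}.$$
\end{prop}

\begin{proof}
Suppose that $\kappa=\min\{\kappa_1,-\kappa_2\}$ exceeds this bound.

\medskip\noindent\textbf{Step 1.}
Let $f_+(t)=-f(t)$ and $f_-(t)=f(-t)$. These functions are increasing, and they are at least $N$ for $t\geq\Lambda$. If $f(t)>-t$, applying $f$ gives $t<f(-t)$. So $f_++f_-\geq t$ for $t\geq\Lambda$, and
$$\int_\Lambda^{\sigma\kappa}\frac{f_+(t)+f_-(t)}{t^2}\,dt>\frac2\sigma.$$
Changing $u$ to $-u$ interchanges $f_+$ and $f_-$. We may therefore assume
\begin{equation}\label{osg}
\sigma\int_\Lambda^{\sigma\kappa_1}\frac{f_+(t)}{t^2}\,dt>1.
\end{equation}

\noindent\textbf{Step 2.}
Choose the $x$-axis horizontal and orthogonal to the principal direction of $\kappa_1$ at the origin. The unit normal there is $\sin\vartheta_0\,\partial_x+\cos\vartheta_0\,e$, where $e\perp\partial_x$ is a unit vector with positive vertical component. We may assume $0\le\tan\vartheta_0\le L$. Put $\vartheta_1=\arctan(L+1)$, so that $\cos\vartheta_1=\sigma$.

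Consider a surface of revolution with axis parallel to $\partial_x$, radius $\rho(x)$ and $\rho'(x)=\tan\vartheta$. For the normal pointing to the axis, its parallels have principal curvature $\cos\vartheta/\rho$. It solves the equation provided that
$$\frac{d\rho}{d\vartheta}=\frac{\sin\vartheta}{f_+(\cos\vartheta/\rho)},\qquad\frac{dx}{d\vartheta}=\frac{\cos\vartheta}{f_+(\cos\vartheta/\rho)}.$$
Take $\rho(\vartheta_0)=\cos\vartheta_0/\kappa_1$. Place the axis at this distance from the point $(0,u(0))$, in the direction $e$. The surface then has second order contact with the graph at that point.

We claim that $\rho$ exists on $[-\vartheta_1,\vartheta_1]$ and that $0<\rho<\sigma/\Lambda$. While these bounds hold, $\cos\vartheta/\rho\geq\sigma/\rho>\Lambda$.

As $\vartheta$ decreases from $\vartheta_0$ to $0$, $\rho$ decreases. It stays positive because $f_+(t)\geq\varepsilon t$ on $[\Lambda,\infty)$ for some $\varepsilon>0$. As $\vartheta$ increases from $\vartheta_0$, we have $-d\cos\vartheta\geq f_+(\sigma/\rho)\,d\rho$. If $\rho$ reached $\sigma/\Lambda$, then
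$$1\geq\int_{1/\kappa_1}^{\sigma/\Lambda}f_+(\sigma/\rho)\,d\rho,$$
contrary to \eqref{osg}. Finally, $\rho$ is even in $\vartheta$. This proves the claim.

The piece $|\vartheta|\le\vartheta_1$ has radius less than $1/N$. It spans an interval $[x_-,x_+]$ of length at most $\pi/N$. Hence its projection lies in $B_r$.

\medskip\noindent\textbf{Step 3.}
Measure $y$ from the axis. The lower half of the piece is the graph of
$$v=\text{const}-\sqrt{\rho(x)^2-y^2}.$$
For small $\varepsilon>0$, the origin is interior to $D=\{x_-\le x\le x_+,\ |y|\le(1-\varepsilon)\rho(x)\}$. We have $\mp v_x\geq L+1$ on $x=x_\pm$, and $\pm v_y>L$ on the upper and lower sides. So the gradient of $w=v-u$ does not vanish on $\partial D$ and has winding number $-1$ there.

The function $w$ solves a linear elliptic equation with smooth coefficients and no zeroth order term. By Bers' theorem \cite{Bers}, at each critical point the leading nonconstant term of $w$ is, after a linear change of variables, a homogeneous harmonic polynomial of some degree $k\geq2$. That point is therefore isolated, with index $1-k<0$. At the origin $k\geq3$. The indices thus add up to at most $-2$, a contradiction.
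\end{proof}

\section{Proof of the existence results}

We recall three facts. Let $\mathcal G(X,M)$ be continuous, with $\mathcal G(\cdot,0)$ bounded and
$$\lambda\tr P\le\mathcal G(X,M+P)-\mathcal G(X,M)\le\tr P\qquad(P\geq0).$$
Consider the equation $\mathcal G(X,D^2u)=0$ in a bounded convex planar domain.
\begin{enumerate}
\item[(i)] For continuous boundary data there is a viscosity solution, continuous up to the boundary. Its supremum norm and modulus of continuity are controlled by $\lambda$, $\sup|\mathcal G(\cdot,0)|$, the domain and the data \cite{CKLS}.
\item[(ii)] Solutions of class $C^2$ satisfy interior $C^{1,\beta}$ estimates depending only on $\lambda$, $\sup|\mathcal G(\cdot,0)|$ and $\sup|u|$, with $\beta=\beta(\lambda)>0$ \cite[Th. 12.4]{GT}.
\item[(iii)] Suppose that $|\mathcal G(X,M)-\mathcal G(X',M)|\le C|X-X'|^\beta(1+\|M\|)$. Then viscosity solutions are locally $C^{2,\alpha}$ for some $\alpha=\alpha(\lambda,\beta)>0$. The interior estimates depend only on $C$, $\beta$ and the quantities in (ii). This is Nirenberg's planar estimate \cite{Nir} combined with Caffarelli's perturbation theorem \cite[Th. 8.1]{CC}.
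\end{enumerate}

\begin{prop}\label{exist}
Let $\Omega$ be $R$-convex and $\varphi\in C^0(\partial\Omega)$. Then \eqref{DP} has a viscosity solution $u\in C^0(\overline\Omega)$ which is locally Lipschitz in $\Omega$. If $\varphi\in C^2(\R^2)$ has finite $C^2$ norm, $u$ can be taken Lipschitz in $\overline\Omega$, with constant depending only on $h$ and $\|\varphi\|_{C^2}$. If \eqref{A} holds, $u$ is locally $C^{2,\alpha}$ in $\Omega$.
\end{prop}

\begin{proof}
We may assume $h(0)\geq0$, so that $c\geq0$.

Mollify the even function $h(\min\{|q|,j\})$ with an even kernel at scale $1/j$. Add a constant so that the resulting function $h_j$ satisfies $\Phi_j(c,0)=0$. Being smooth and even, $h_j$ is a smooth function of $q^2$. It is uniformly elliptic, $h_j(0)\geq0$, and $h_j\to h$ locally uniformly. Its Lipschitz constant on $[0,T]$ is at most $\theta(T+1)$. In particular one constant $C_0$ serves for all $j$.

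\medskip\noindent\textbf{Step 1. A truncated problem.}
Let $\varphi\in C^2(\R^2)$ have finite norm. Let $\pi$ be the projection of $\R^2$ onto $\overline B_L$, with $L$ to be fixed in Step 2. The operator $F_j(\pi(p),M)$ is uniformly elliptic. It is Lipschitz in $p$ with constant $C\|M\|$.

Given $v\in C^0(\overline\Omega)$ equal to $\varphi$ on $\partial\Omega$, extend it by $\varphi$ and let $v^\varepsilon$ be its mollification. By (i) and (iii), the problem
$$F_j\big(\pi(Dv^\varepsilon),D^2u\big)=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega$$
has a classical solution. It is unique by the maximum principle. The map $v\mapsto u$ has relatively compact image by (i), and it is continuous by uniqueness and the stability of viscosity solutions. Schauder's theorem gives a fixed point.

By (i) and (ii), these fixed points are equicontinuous on $\overline\Omega$ and locally bounded in $C^{1,\beta}$, uniformly in $\varepsilon$. By (iii) they are then locally bounded in $C^{2,\alpha}$. Letting $\varepsilon\to0$, we obtain a classical solution of
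\begin{equation}\label{trunc}
F_j\big(\pi(Du),D^2u\big)=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega.
\end{equation}

\noindent\textbf{Step 2. Removing the truncation.}
The barriers below have slopes bounded independently of $j$ and $L$. We take $L$ larger than those bounds, so that Proposition \ref{comp} for \eqref{trunc} applies to them. Let $E=1+\|\varphi\|_{C^2}$.

Constants are supersolutions, and they are solutions if $c=0$. If $c>0$, then $c>h(0)$, so we can fix $R'>R$ with $1/R'>h(0)$. For large $j$, a lower spherical cap of radius $R'$ over a disc of radius $R$ containing $\Omega$ is a subsolution. Hence $|u-\varphi|\le\omega$, where $\omega$ depends only on $h$ and $E$.

Fix $Z\in\partial\Omega$. Let $d$ be the distance to an enclosing circle of radius $R$ through $Z$, or to a supporting line at $Z$ if $c=0$. Take $\nu=C_0E$ and $\psi$ as in \eqref{psi}. Then $t_0<R$. In $\Omega\cap\{d<t_0\}$ write $n=Dd$ and $D^2d=-k\,\tau\otimes\tau$, where $k\geq c\geq0$. With $G=\psi'(d)$,
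\begin{align*}
D^2(\varphi-\psi(d))&\geq cG\,\tau\otimes\tau+\nu G^2n\otimes n-EI,\\
D^2(\varphi+\psi(d))&\le cG\,\tau\otimes\tau-\nu G^2n\otimes n+EI.
\end{align*}
The gradients of these functions lie within $E$ of $\mp Gn$. By Lemma \ref{jet} they are a subsolution and a supersolution. Since $\psi(t_0)\geq\omega$, comparison gives $|u-\varphi|\le\psi(d)$ where $d<t_0$. Therefore
$$|u(X)-u(Z)|\le L_1|X-Z|\quad\text{for }X\in\overline\Omega,\ Z\in\partial\Omega,\qquad L_1=E+2\nu e^{\nu\omega}.$$
Comparing $u$ with its translates, we get $|Du|\le L_1<L$. So $u$ solves the untruncated equation for $h_j$, and it is smooth by Schauder theory.

\medskip\noindent\textbf{Step 3. Passing to the limit.}
Let $\varphi$ be continuous, and let $\varphi_k\in C_c^\infty(\R^2)$ converge to it uniformly on $\partial\Omega$. Let $u_{j,k}$ be the solution for $h_j$ and $\varphi_k$, and put $u_j=u_{j,j}$. For fixed $k$, the functions $u_{j,k}$ are uniformly Lipschitz. Also
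$$|u_j-u_{j,k}|\le\max_{\partial\Omega}|\varphi_j-\varphi_k|.$$
Hence $(u_j)$ is bounded and equicontinuous. A subsequence converges uniformly to a viscosity solution $u$ of \eqref{DP}. By Theorem \ref{grad}, the gradients $Du_j$ are locally uniformly bounded. For $C^2$ data we take $\varphi_k=\varphi$ and keep the bound $L_1$.

\medskip\noindent\textbf{Step 4. Regularity.}
Assume \eqref{A}. The functions $q-|h_j(q)|$ are increasing and converge to $q-|h(q)|$. Along the diagram of $h_j$ we have $|\kappa_i|\le|h_j(0)|+2q$. So for each $N>0$ there is $T(N)\geq N$ such that, for all large $j$ and along that diagram,
$$\max|\kappa_i|\geq T(N)\quad\Longrightarrow\quad\kappa_1\geq N\ \text{ and }\ \kappa_2\le-N.$$
On a disc $B_r\Subset\Omega$, Proposition \ref{curv} applies to $u_j$ with $\Lambda=T(6/r)$. It shows that the curvatures at the centre are less than $T(1+\sigma^{-1}\Lambda e^{2/\sigma})$ in absolute value.

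Thus $(u_j)$ is locally bounded in $C^2$. On a compact subset we may replace $h_j$ by $h_j(\min\{q,T\})$, with $T$ fixed. Then (iii) applies to $\mathcal G(X,M)=F_j(Du_j(X),M)$ with constants independent of $j$. Hence $u$ is locally $C^{2,\alpha}$.
\end{proof}

\section{Proof of the non-existence results and of the main theorem}

There are two obstructions: one comes from the domain and the other from the equation. For the first we assume $h(0)\geq0$, and we put $c=+\infty$ if $R=0$. Thus $c\in[0,\infty]$, and $\Phi(k,0)<0$ for every $k<c$.

The next lemma controls a subsolution with no information on part of the boundary. It plays the role of Finn's lemma \cite{Finn}. Our barrier tends to infinity on that part, so the subsolution need not be differentiable.

\begin{lema}\label{blind}
Let $U$ be a bounded open set and $d\in C^2(U)\cap C^0(\overline U)$. Suppose that $0<d\le D$, $|Dd|=1$ and $-\Delta d\le k<c$ in $U$. Then every viscosity subsolution $u\in C^0(\overline U)$ satisfies
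$$\max_{\overline U}u\le\sup_{\partial U\cap\{d>0\}}u+C,\qquad C=C(h,k,D).$$
\end{lema}

\begin{proof}
Let $k_1=\max\{k,k/2\}<c$. Fix $0<\eta<\min\{-\Phi(k_1,0),\,1/(2D)\}$. For $\delta>0$ put
$$s(t)=1-\frac{\eta t^2}{t+\delta},\qquad w_\delta=\int_d^D\frac{s(t)}{\sqrt{1-s(t)^2}}\,dt\geq0.$$
Then $\frac12\le s<1$ and $0\le-s'\le\eta$ on $(0,D]$. The principal curvatures of the graph of $w_\delta$ are $-s(d)\Delta d\le k_1$ and $-s'(d)\le\eta$. By \eqref{ell}, $\Q w_\delta<0$.

Since $1-s^2\le2\eta t^2/\delta$, we have $w_\delta\to+\infty$ as $d\to0$. So $u-w_\delta$ attains its maximum, and does so on $\partial U\cap\{d>0\}$. Finally, at each point of $U$, $\lim_{\delta\to0}w_\delta\le2\sqrt{D/\eta}$.
\end{proof}

\begin{lema}\label{touch}
Suppose that $\Omega$ is not $R$-convex. Then there are $Z\in\partial\Omega$, $r>0$, $k<c$ and a smooth function $d$ on $\overline B_r(Z)$ such that
$$d(Z)=0,\qquad|Dd|=1,\qquad-\Delta d\le k,\qquad\overline B_r(Z)\cap\{d>0\}\subset\Omega.$$
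\end{lema}

\begin{proof}
In each case $d$ is a signed distance to a circle. If $R=0$, any disc inside $\Omega$ that touches $\partial\Omega$ will do.

Suppose that $\Omega$ is not convex. It is polygonally connected, so some triangle has two sides in $\Omega$ while the third is not contained in $\Omega$. Prolong the two sides slightly. We obtain a closed triangle $T$ with two sides in $\Omega$ and an interior point outside $\Omega$. Take a point $O$ far beyond the third side, on its perpendicular bisector. A point $Z$ of $T\setminus\Omega$ farthest from $O$ is then interior to $T$. The function $d=|X-O|-|Z-O|$ works, with $k<0$.

It remains to treat convex $\Omega$ with $0<R<\infty$. There are $X_0\in\partial\Omega$, a supporting line at $X_0$, and a point $X_1\in\Omega$ outside the closed disc of radius $R$ tangent to that line at $X_0$ on the side of $\Omega$. Let $\alpha_0\le\pi/2$ be the angle between the line and the chord $X_0X_1$. Then $|X_1-X_0|>2R\sin\alpha_0$.

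Consider the circular arcs from $X_0$ to $X_1$, on the side of this angle, that meet the chord at an angle $\alpha\in(0,\alpha_1]$. If $\alpha_1>\alpha_0$ is close to $\alpha_0$, they all have radius greater than $R$, and the last one leaves $\overline\Omega$. Both properties persist when $X_0$ is moved slightly into $\Omega$, and the chord then lies in $\Omega$. The first arc that meets $\partial\Omega$ provides $Z$ and $d$.
\end{proof}

\begin{prop}\label{non1}
If $\Omega$ is not $R$-convex, there is $\varphi\in C^\infty(\R^2)$ for which \eqref{DP} has no viscosity solution in $C^0(\overline\Omega)$.
\end{prop}

\begin{proof}
We use the two-step scheme of Finn and Serrin \cite{Finn,Serrin}; see also \cite[\S14.4]{GT} and \cite{AS}. Take $Z$, $r$ and $d$ from Lemma \ref{touch}, with $r$ so small that $\Omega\not\subset\overline B_r(Z)$. Let $u$ be a solution.

\medskip\noindent\textbf{Step 1.}
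Lemma \ref{blind} on $B_r(Z)\cap\{d>0\}$ gives
$$u(Z)\le\sup_{\Omega\cap\partial B_r(Z)}u+C_1.$$

\noindent\textbf{Step 2.}
On $\Omega\setminus\overline B_r(Z)$ apply the same lemma to the function $|X-Z|-r$, with $k=-1/\diam\Omega$. It gives
$$\sup_{\Omega\cap\partial B_r(Z)}u\le\sup_{\partial\Omega\setminus B_r(Z)}u+C_2.$$
The constants do not depend on $u$. So no solution exists if $\varphi$ vanishes outside $B_r(Z)$ and $\varphi(Z)>C_1+C_2$.
\end{proof}

We turn to the second obstruction, and drop the normalization $h(0)\geq0$. When the diagram has an asymptote, the curvatures of a classical solution are bounded on one side. We force the solution above two subsolutions whose curvatures almost reach that bound. The crease between them then exceeds it.

\begin{prop}\label{non2}
Suppose that $\Omega$ is $R$-convex and that \eqref{A} fails. Then there are $\varphi\in C^\infty(\R^2)$, arbitrarily small in $C^1$, for which \eqref{DP} has no classical solution.
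\end{prop}

\begin{proof}
After replacing $u$ by $-u$ if necessary, $h(q)-q$ decreases strictly to a finite limit $-a$. Since $\Phi(c,0)=0$, we have $a>0$. Every $C^2$ solution has $\kappa_2>-a$, that is,
\begin{equation}\label{semi}
D^2u(v,v)>-a\sqrt{1+|Du|^2}\,\big(|v|^2+(Du\cdot v)^2\big)\qquad(v\neq0).
\end{equation}
On the other hand, if $t>-a$, then $\Phi(t,s)>0$ for all large $s$.

\medskip\noindent\textbf{Step 1. The data.}
A convex curve has a second order expansion at almost every point. We place the origin at such a point, with $\Omega\subset\{y>0\}$. Near the origin $\partial\Omega$ is a graph
$$y=b(x)=\tfrac12kx^2+o(x^2),\qquad k\geq0.$$
Let $u_0$ be the solution with zero data given by Proposition \ref{exist}, and let $L_0$ be its Lipschitz constant. Then $|u_0|\le L_0y$. Put
$$S=L_0+2,\quad S_1=S-1,\quad S_2=S+1,\quad V=\sqrt{1+S^2},\quad V_i=\sqrt{1+S_i^2}.$$
By strict convexity, $\overline V:=\frac12(V_1+V_2)>V$. So we can fix $0<\beta<a/2<\beta'$ with
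$$2\varepsilon:=\beta\overline V-\beta'V>0.$$
Let $A_i=\frac12kS_i+\beta V_i$. Choose $0\le\chi\in C_c^\infty(\R)$ with $\chi(\pm1)\le\varepsilon$ and $\chi(t)>A_2\max\{1-t^2,0\}$ on $[-2,2]$. For small $\ell>0$ set
$$\varphi=\ell^2\chi(x/\ell).$$
These functions are bounded in $C^2$ and tend to zero in $C^1$.

Suppose that $u$ is a classical solution for $\varphi$. By Proposition \ref{comp} it coincides with the solution of Proposition \ref{exist}. So $|Du|\le L$, with $L$ independent of $\ell$. Comparison with $u_0$ gives
\begin{equation}\label{crude}
-L_0y\le u\le L_0y+\ell^2\max\chi.
\end{equation}

\noindent\textbf{Step 2. A lower bound.}
Let $y_\ell=\max\{b(\ell),b(-\ell)\}+\ell^3=\frac12k\ell^2+o(\ell^2)$. For $i=1,2$ define
$$w_i=-S_i(y-y_\ell)+\beta V_i(\ell^2-x^2)+\Lambda y^2.$$
The derivatives of $w_i$ do not depend on $\ell$. At the origin its graph has principal curvatures $-2\beta>-a$ and $2\Lambda/V_i^3$. Fix $\Lambda$ large and then $\rho\le1/(2\Lambda)$ small, so that $\Q w_i>0$ in $B_\rho$.

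On $\partial\Omega\cap\overline B_\rho$ we have $w_i=A_i(\ell^2-x^2)+o(\ell^2)+o(x^2)$. For $\rho$ and then $\ell$ small, this is negative when $|x|\geq2\ell$, and at most $\varphi$ when $|x|\le2\ell$.

On $\overline\Omega\cap\partial B_\rho$, for small $\ell$, \eqref{crude} gives
$$w_i\le-L_0y-\tfrac12y-\beta x^2+O(\ell^2)<u.$$
Therefore $u\geq w_1$ and $u\geq w_2$ in $\Omega\cap B_\rho$. Averaging,
\begin{equation}\label{low}
u+S(y-y_\ell)\geq\beta\overline V(\ell^2-x^2)\quad\text{in }\Omega\cap B_\rho.
\end{equation}

\noindent\textbf{Step 3. The contradiction.}
For small $\ell$, the rectangle $[-\ell,\ell]\times[y_\ell,y_\ell+\ell]$ lies in $\Omega\cap B_\rho$. With $K=a(1+2L^2)^{3/2}$, put
$$U=u+S(y-y_\ell)+K(y-y_\ell)^2,\qquad m(x)=\min_{y_\ell\le y\le y_\ell+\ell}U(x,y).$$
By \eqref{semi}, $U_{yy}>0$ in $\Omega$. By \eqref{low}, $m(0)\geq\beta\overline V\ell^2$. At the endpoints,
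$$m(\pm\ell)\le u(\pm\ell,y_\ell)\le\varepsilon\ell^2+L\big(y_\ell-b(\pm\ell)\big)=\varepsilon\ell^2+o(\ell^2).$$
So $m(x)-\beta'V(\ell^2-x^2)$ attains its maximum at some $x_0\in(-\ell,\ell)$.

Let $y_0$ realize $m(x_0)$. Since $S>L_0$, \eqref{crude} gives $y_0=O(\ell^2)$. In particular $y_0<y_\ell+\ell$, so $U_y(x_0,y_0)\geq0$. Thus $u_y\geq-S-O(\ell^2)$ at $(x_0,y_0)$. The convexity of $u+Ky^2$ in $y$ and \eqref{crude} also give, at this point,
$$u_y\le\frac{u(x_0,y_0+\ell/2)-u(x_0,y_0)}{\ell/2}+K\ell\le L_0+O(\ell)\le S.$$

If $U_y(x_0,y_0)>0$, then $m=U(\cdot,y_\ell)$ near $x_0$; in this case set $y(x)=y_\ell$. Otherwise, let $y(x)$ be the local solution of $U_y(x,y(x))=0$ through $(x_0,y_0)$. In both cases $U(x,y(x))$ is a $C^2$ function which lies below $m$ near $x_0$ and equals it at $x_0$. Write $v=(1,\tau)$ with $\tau=y'(x_0)$. The first and second order conditions at the maximum give, at $(x_0,y_0)$,
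$$u_x=-2\beta'Vx_0=O(\ell),\qquad D^2u(v,v)\le-2\beta'V-2K\tau^2.$$
But $\sqrt{1+|Du|^2}\le V+O(\ell)$ there, so \eqref{semi} yields
$$D^2u(v,v)\geq-aV-O(\ell)-K\tau^2.$$
Since $2\beta'>a$, these inequalities are incompatible for small $\ell$.
\end{proof}

\begin{obs}
When \eqref{A} fails we do not prove that the viscosity solution is unique. We also make no claim about $C^2$ regularity up to the boundary, which \cite{BGLZ} obtains in its setting.
\end{obs}

We can now prove the two criteria.

\begin{proof}[Proof of Theorems \ref{main} and \ref{visc}]
Theorem \ref{visc} follows from Propositions \ref{exist} and \ref{non1}.

In Theorem \ref{main}, (c) implies (a) by Proposition \ref{exist}, and (a) clearly implies (b). Assume (b). Then $\Omega$ is $R$-convex by Proposition \ref{non1}, and so \eqref{A} holds by Proposition \ref{non2}. Uniqueness is Proposition \ref{comp}. When $g$ is smooth, $F$ is smooth, and the smoothness of $u$ follows from Schauder theory.
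\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} Y. N. Alvarez and R. Sa Earp, \emph{Sharp solvability criteria for Dirichlet problems of mean curvature type in Riemannian manifolds: non-existence results}, arXiv preprint (2019).
\bibitem{BGLZ} A. E. M. Barbieri, J. A. G\'alvez, Y. Lian and K. Zhang, \emph{Asymptotic behavior at infinity of Weingarten surfaces}, arXiv:2602.14651.
\bibitem{Ben} A. Benedetti, \emph{The exterior Dirichlet problem for the Weingarten equation}, arXiv:2611.34376.
\bibitem{Bers} L. Bers, \emph{Local behavior of solutions of general linear elliptic equations}, Comm. Pure Appl. Math. 8 (1955).
\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.
\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{Nonlinear second-order elliptic equations V. The Dirichlet problem for Weingarten hypersurfaces}, Comm. Pure Appl. Math. 41 (1988).
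\bibitem{CKLS} M. G. Crandall, M. Kocan, P.-L. Lions and A. \'Swi\c{e}ch, \emph{Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations}, Electron. J. Differential Equations 1999, No. 24.
\bibitem{FGM} I. Fern\'andez, J. A. G\'alvez and P. Mira, \emph{Quasiconformal Gauss maps and the Bernstein problem for Weingarten multigraphs}, arXiv:2004.08275.
\bibitem{FM} I. Fern\'andez and P. Mira, \emph{Elliptic Weingarten surfaces: singularities, rotational examples and the halfspace theorem}, Nonlinear Anal. 232 (2023), 113244.
\bibitem{Finn} R. Finn, \emph{Remarks relevant to minimal surfaces, and to surfaces of prescribed mean curvature}, J. Analyse Math. 14 (1965).
\bibitem{FO} R. Finn and R. Osserman, \emph{On the Gauss curvature of non-parametric minimal surfaces}, J. Analyse Math. 12 (1964).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
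\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).
\bibitem{Kor} N. J. Korevaar, \emph{A priori interior gradient bounds for solutions to elliptic Weingarten equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987).
\bibitem{Nir} L. Nirenberg, \emph{On nonlinear elliptic partial differential equations and H\"older continuity}, Comm. Pure Appl. Math. 6 (1953).
\bibitem{QT} G. Qiu and G. Tao, \emph{Some counterexamples for the special Lagrangian curvature equation}, arXiv:2607.23592.
\bibitem{RS} H. Rosenberg and R. Sa Earp, \emph{The geometry of properly embedded special surfaces in $\R^3$; e.g., surfaces satisfying $aH+bK=1$, where $a$ and $b$ are positive}, Duke Math. J. 73 (1994).
\bibitem{ST} R. Sa Earp and E. Toubiana, \emph{Sur les surfaces de Weingarten sp\'eciales de type minimal}, Bol. Soc. Brasil. Mat. 26 (1995).
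\bibitem{Serrin} J. Serrin, \emph{The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables}, Philos. Trans. Roy. Soc. London Ser. A 264 (1969).
\bibitem{Simon} L. Simon, \emph{A H\"older estimate for quasiconformal maps between surfaces in Euclidean space}, Acta Math. 139 (1977).
\bibitem{Tr} N. S. Trudinger, \emph{The Dirichlet problem for the prescribed curvature equations}, Arch. Rational Mech. Anal. 111 (1990).
\end{thebibliography}
\end{document}
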